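\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\Hcl}{\overline{\mathcal{H}}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[The sharp range of radial symmetry]{The sharp range of radial symmetry for the weighted Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize a weighted Dirichlet energy among Sobolev homeomorphisms between two planar annuli, the weight being a function of $|z|$. Iwaniec, Onninen and Radice asked whether the radial minimizer is always an absolute minimizer. We prove that this is so for all weights if and only if the ratio of the radii of the target is at most $3/2$. For arbitrary targets, we extend the theorem of Koski and Onninen on nondecreasing weights to a class containing every weight with subharmonic square root, in particular all powers of $|z|$. In both results the minimizer is unique up to rotation. In contrast, every bounded, nonconstant, nonincreasing weight on a disk breaks the symmetry on thick annuli.
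\end{abstract}

\maketitle

\section{Introduction}

The classical extremal problem of Gr\"otzsch asks for the mapping of least maximal distortion between two annuli
\[
\A=\{z\in\C\colon r<|z|<R\}\quad\text{and}\quad \A^\ast=\{w\in\C\colon r_\ast<|w|<R_\ast\},
\]
where $0<r<R<\infty$ and $0<r_\ast<R_\ast<\infty$. Its solution is a radial stretching. In Geometric Function Theory, as well as in models of nonlinear elasticity, one is led to replace the maximum of the distortion by a weighted mean. For a homeomorphism $f\colon\A^\ast\to\A$ of integrable distortion, such a mean is a Dirichlet integral of the inverse $h=f^{-1}$, see \cite{AIMO,HKO}. We therefore work with the energy
\begin{equation}\label{eq:energy}
\ee_\lambda[h]=\int_\A\lambda(|h(z)|,|z|)\,|Dh(z)|^2\,dz .
\end{equation}
Here $|Dh|$ is the Hilbert--Schmidt norm. Unless stated otherwise, a \emph{weight} $\lambda$ is a positive continuous function on $[r_\ast,R_\ast]\times[r,R]$.

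Let $\Hom$ be the class of orientation-preserving homeomorphisms of $\A$ onto $\A^\ast$ that belong to $\W^{1,2}(\A,\C)$ and keep the order of the boundary components. No boundary values are prescribed. Let $\Rad\subset\Hom$ consist of the radial maps $H(|z|)z/|z|$. Minimizing sequences may lose injectivity in the limit, so we also need the class $\Hcl$ of weak $\W^{1,2}$-limits of sequences in $\Hom$. The following question was posed by Iwaniec, Onninen and Radice \cite[Question 4.1]{IOR} for weights $\lambda(|z|)$, and by Koski and Onninen \cite[Question 1.1]{KO} in general.

\begin{question}\label{qu:main}
Is it true that
\begin{equation}\label{eq:main}
\inf_{\Hom}\ee_\lambda=\inf_{\Rad}\ee_\lambda\ ?
\end{equation}
\end{question}

The answer is affirmative when the weight is constant or depends only on $|h|$, by the method of free Lagrangians \cite{AIM,IO,Ka}. For $\lambda=\lambda(|z|)$, the right hand side of \eqref{eq:main} was determined in \cite{IOR}. It is the energy of a unique radial map $h_0\in\Hcl$, which may squeeze a collar of the inner boundary of $\A$ onto the inner boundary of $\A^\ast$. To our knowledge, the strongest results on the left hand side are the following.

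\begin{proposition}[Koski and Onninen \cite{KO}]\label{pr:KO}
Let $\lambda=\lambda(|z|)$. Then \eqref{eq:main} holds if $\lambda$ is nondecreasing. It also holds if $R_\ast/r_\ast\le g_\lambda$, where $g_\lambda\in(1,R/r]$ is a constant depending on $\lambda$ and $\A$.
\end{proposition}

They also proved that the symmetry holds for every weight $\lambda(|z|)$ once the mappings are fixed on the outer boundary. Radial symmetry is known to fail in some related problems: for the $n$-harmonic energy in dimensions $n\ge4$ \cite{IO}, and for planar maps of higher degree \cite{HR}.

Our first theorem answers Question~\ref{qu:main} in the negative, and identifies exactly the annuli for which no assumption on $\lambda(|z|)$ is needed.

\begin{theorem}\label{thm:sharp}
Let $\A$ and $\A^\ast$ be planar annuli.
\begin{enumerate}[\upshape(i)]
\item If $R_\ast/r_\ast\le 3/2$, then for every weight $\lambda=\lambda(|z|)$ the minimizers of $\ee_\lambda$ in $\Hcl$ are precisely the rotations $e^{i\alpha}h_0$. In particular, \eqref{eq:main} holds.
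\item If $R_\ast/r_\ast>3/2$, then \eqref{eq:main} fails for some smooth weight $\lambda=\lambda(|z|)$.
\item Whatever the radii, \eqref{eq:main} fails for some smooth weight $\lambda=\lambda(|h|,|z|)$.
\end{enumerate}
\end{theorem}

The threshold does not depend on the domain annulus. Beyond it some hypothesis on the weight is unavoidable, but much less than monotonicity is required.

\begin{theorem}\label{thm:weights}
Suppose that the weight $\lambda=\lambda(s)$, $s=|z|$, satisfies one of the following conditions.
\begin{enumerate}[\upshape(a)]
\item For some $s_1\in[r,R]$, the function $\sqrt\lambda$ is convex in $\log s$ on $[r,s_1]$ and nondecreasing on $[s_1,R]$.
\item The solution of $s\lambda\dot\Phi_0=\lambda^2-\Phi_0^2$, $\Phi_0(r)=0$, satisfies $\Phi_0\le\lambda$ on $[r,R]$. This is the case, for instance, if
\begin{equation}\label{eq:almost}
\lambda(s)\ge\frac{s^2-r^2}{s^2+r^2}\,\max_{[r,s]}\lambda\qquad\text{for } r\le s\le R .
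\end{equation}
\end{enumerate}
Then, for every target $\A^\ast$, the minimizers of $\ee_\lambda$ in $\Hcl$ are precisely the rotations $e^{i\alpha}h_0$. In particular, \eqref{eq:main} holds.
\end{theorem}

Nondecreasing weights satisfy both conditions. With $s_1=R$, condition (a) says that $\sqrt{\lambda(|z|)}$ is subharmonic. This covers $\lambda=|z|^\kappa$ for every real $\kappa$. Theorem~\ref{thm:weights} is derived from a general criterion, Proposition~\ref{pr:criterion}.

\subsection{Symmetry breaking for decreasing weights}
The weights constructed for Theorem~\ref{thm:sharp} concentrate near a circle. However, the symmetry also fails for very ordinary weights, such as $e^{-|z|^2}$, and for weights arbitrarily close to a constant.

\begin{theorem}\label{thm:break}
Let $\lambda\colon(0,R]\to(0,\infty)$ be continuous. Assume that either
\begin{enumerate}[\upshape(a)]
\item $\lambda$ is nonincreasing and nonconstant, and $\int_0^R\frac{ds}{s\lambda(s)}=\infty$; or
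\item $\sqrt\lambda$ is a concave, but not affine, function of $\log s$.
\end{enumerate}
Then there is $L>1$ such that \eqref{eq:main} fails whenever $R/r\ge L$ and $R_\ast/r_\ast\ge L$.
\end{theorem}

The last two theorems combine into the following characterizations. The second one shows that the square root in Theorem~\ref{thm:weights}(a) cannot be replaced by any higher power of $\lambda$.

\begin{corollary}
Consider all annuli $\A$ contained in the unit disk and all targets $\A^\ast$.
\begin{enumerate}[\upshape(i)]
\item A positive, continuous and monotone weight on $[0,1]$ satisfies \eqref{eq:main} for all of them if and only if it is nondecreasing.
\item The weight $\lambda=\log^\kappa(e/|z|)$ satisfies \eqref{eq:main} for all of them if and only if $\kappa\le0$ or $\kappa\ge2$.
\end{enumerate}
\end{corollary}

For a general weight and $R_\ast/r_\ast>3/2$ we do not obtain a condition that is both necessary and sufficient for \eqref{eq:main}. The proofs below are self-contained.

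\section{Analysis of the radial minimizer}\label{sec:radial}

From now on we write $z=e^{t+i\theta}$ with $a=\log r<t<b=\log R$, and regard the weight and the mappings as functions of $t$ and $\theta$. For a function of one variable, a prime denotes its derivative. The mean value over $\theta\in[0,2\pi]$ is denoted by $\av{\cdot}$. For $\lambda=\lambda(t)$, conformal invariance gives
\[
E[h]:=\frac1{2\pi}\,\ee_\lambda[h]=\int_a^b\lambda\,\av{|h_t|^2+|h_\theta|^2}\,dt .
\]

We recall the construction of $h_0$ from \cite{IOR,KO}. Take $t_0\in[a,b]$ and $q\ge0$, with $q=0$ if $t_0>a$. Put $H=r_\ast$ on $[a,t_0]$, and continue $H$ to $[t_0,b]$ by
\[
(\lambda H')'=\lambda H,\qquad H(t_0)=r_\ast,\qquad (\lambda H')(t_0)=q .
\]
This is a linear first order system for $H$ and $\lambda H'$, so continuity of $\lambda$ suffices. Clearly $H'>0$ on $(t_0,b]$. Let $t_0$ decrease from $b$ to $a$, and then let $q$ increase from $0$ to $\infty$. The value $H(b)$ moves continuously from $r_\ast$ to $\infty$. We fix the parameters so that $H(b)=R_\ast$, and set
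\[
h_0=H(t)e^{i\theta},\qquad \Phi=\lambda H'/H\ge0 .
\]
Let $\chi$ be the characteristic function of $(t_0,b]$. Then $H$ is $\mathscr C^1$-smooth, $\lambda H'$ and $\Phi$ are Lipschitz, and almost everywhere
\begin{equation}\label{eq:ode}
(\lambda H')'=\chi\lambda H,\qquad \Phi'=\chi\lambda-\Phi^2/\lambda .
\end{equation}
The function $\Phi_0$ in Theorem~\ref{thm:weights} is the one corresponding to $t_0=a$ and $q=0$. Integration by parts gives
\begin{equation}\label{eq:Eh0}
E[h_0]=\Phi(b)R_\ast^2-\Phi(a)r_\ast^2+r_\ast^2\int_a^{t_0}\lambda\,dt .
\end{equation}

If $(H+v)e^{i\theta}\in\Rad$, then $v(a)=v(b)=0$ and $v\ge0$ on $[a,t_0]$. By \eqref{eq:ode},
\[
E[(H+v)e^{i\theta}]-E[h_0]=\int_a^b\lambda(v'^2+v^2)\,dt+2\int_a^{t_0}\lambda Hv\,dt\ge0 .
\]
On the other hand, fix any $t_\ast\in(t_0,b]$. On $[a,t_\ast]$ we may replace $H$ by $(1-\delta)H+\delta H_\ast$, where $H_\ast$ is the affine function that agrees with $H$ at $a$ and $t_\ast$. This gives maps in $\Rad$ which equal $h_0$ for $t\ge t_\ast$ and converge to $h_0$ in $\W^{1,2}$ as $\delta\to0$. Hence $h_0\in\Hcl$ and
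\begin{equation}\label{eq:radinf}
\inf_\Rad E=E[h_0].
\end{equation}

\section{Free Lagrangians}

A free Lagrangian \cite{IO} is a differential expression whose integral has the same value for all mappings in $\Hom$. The ones we need are built from two circular means. Writing $h=\sum_{n\in\mathbb Z}c_n(t)e^{in\theta}$, these are
\begin{equation}\label{eq:US}
U(t)=\av{|h|^2}=\sum_n|c_n|^2,\qquad S(t)=\av{\im(\bar hh_\theta)}=\sum_nn|c_n|^2 .
\end{equation}
Quadratic means and Fourier expansions of this kind were used by Iwaniec, Kovalev and Onninen in their proof of the Nitsche conjecture \cite{IKO}. For the unweighted energy with prescribed boundary degrees, a Fourier method is due to Berlyand and Mironescu; see the account in \cite{HR}.

\begin{lemma}\label{lem:class}
Let $h\in\Hcl$ and $\rho=|h|$.
\begin{enumerate}[\upshape(i)]
\item We have $r_\ast\le\rho\le R_\ast$, and $\rho$ has the traces $r_\ast$ at $t=a$ and $R_\ast$ at $t=b$.
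\item For almost every $t$, the $\W^{1,2}$-loop $h(t,\cdot)$ has winding number $\av{\im(h_\theta/h)}=1$.
\item The series \eqref{eq:US} converge absolutely in $\W^{1,1}(a,b)$, hence uniformly. Moreover, $S\ge r_\ast^2$, $U(a)=S(a)=r_\ast^2$ and $U(b)=S(b)=R_\ast^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\Hom$, statements (i) and (ii) are clear. Also $S\ge r_\ast^2$ almost everywhere, because $\pi S(t)$ is the area inside the Jordan curve $h(t,\cdot)$. Suppose that $h_j\in\Hom$ converge weakly to $h$. Then $h_j\to h$ and $1/h_j\to1/h$ in $\mathscr L^2$, and $|h_j|\to|h|$ weakly in $\W^{1,2}$. So (i) passes to the limit. Testing against functions of $t$, we see that the same is true of (ii) and of $S\ge r_\ast^2$.

The convergence in (iii) follows from Parseval's identity and the bound
\[
|n|\,\big|(|c_n|^2)'\big|\le|c_n'|^2+n^2|c_n|^2 .
\]
The boundary values of $U$ are given by (i). By (ii),
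\[
S-r_\ast^2=\av{(\rho^2-r_\ast^2)\im(h_\theta/h)} .
\]
On the strip $a<t<a+\eps$ we have $\|\rho-r_\ast\|_2\le\eps\|\rho_t\|_2$. Therefore
\[
\frac1\eps\int_a^{a+\eps}|S-r_\ast^2|\,dt\le C\,\|\rho_t\|_2\,\|h_\theta\|_2 ,
\]
with the norms taken over this strip. The right hand side tends to $0$ with $\eps$, so $S(a)=r_\ast^2$. The outer boundary is treated in the same way.
\end{proof}

Thus $(PU+\tau S)'$ is a free Lagrangian for any Lipschitz functions $P(t)$ and $\tau(t)$. The term $(\tau S)'$ is the one employed in \cite{KO}. We choose $P$ and $\tau$ so as to complete the square in every Fourier mode at once.

\begin{proposition}\label{pr:criterion}
Suppose that there is a positive function $G\in\mathscr C^1[a,b]$ such that $\lambda G'$ is constant and
\begin{equation}\label{eq:criterion}
\left|\frac{H'}{H}-\frac{G'}{G}\right|\le1\qquad\text{on }[a,b].
\end{equation}
Then the minimizers of $E$ in $\Hcl$ are precisely the rotations of $h_0$.
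\end{proposition}

The choice $G\equiv1$ gives the condition $\Phi\le\lambda$, by which $g_\lambda$ is defined in \cite{KO}.

\begin{proof}
Put $P=\lambda G'/G$ and $\tau=\Phi-P$. Then $P'=-P^2/\lambda$, and \eqref{eq:criterion} says that $|\tau|\le\lambda$. For $n\in\mathbb Z$ let $P_n=P+n\tau=(1-n)P+n\Phi$. Since
\[
P_n^2=(1-n)P^2+n\Phi^2+n(n-1)\tau^2,
\]
equation \eqref{eq:ode} yields $P_n'+P_n^2/\lambda=n\chi\lambda+n(n-1)\tau^2/\lambda$. Consequently,
\begin{align*}
\lambda\big(|c_n'|^2+n^2|c_n|^2\big)&=\big(P_n|c_n|^2\big)'+(1-\chi)\lambda\, n|c_n|^2\\
&\quad+\lambda\Big|c_n'-\frac{P_n}{\lambda}c_n\Big|^2+n(n-1)\Big(\lambda-\frac{\tau^2}{\lambda}\Big)|c_n|^2 .
\end{align*}
We integrate and sum over $n$. By Lemma~\ref{lem:class}, the first terms on the right add up to
\[
\big[PU+\tau S\big]_a^b=\Phi(b)R_\ast^2-\Phi(a)r_\ast^2 .
\]
Comparing with \eqref{eq:Eh0}, we obtain for every $h\in\Hcl$
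\begin{equation}\label{eq:identity}
\begin{split}
E[h]-E[h_0]&=\int_a^{t_0}\lambda\,(S-r_\ast^2)\,dt+\sum_n\int_a^b\lambda\Big|c_n'-\frac{P_n}{\lambda}c_n\Big|^2dt\\
&\quad+\sum_nn(n-1)\int_a^b\Big(\lambda-\frac{\tau^2}{\lambda}\Big)|c_n|^2\,dt .
\end{split}
\end{equation}
All terms on the right are nonnegative, so $h_0$ is a minimizer.

Suppose that $E[h]=E[h_0]$. Then $c_n=d_nGK^n$, where $K=H/G$ and the $d_n$ are constants. Since $S=U$ at both endpoints,
\begin{equation}\label{eq:endpoints}
\sum_n(n-1)|d_n|^2x^{2(n-1)}=0\qquad\text{for }x=K(a)\text{ and }x=K(b).
\end{equation}
Every nonzero term here is strictly increasing in $x>0$. If $K(a)\ne K(b)$, it follows that $d_n=0$ for $n\ne1$. If $K(a)=K(b)$, then $\tau=\lambda K'/K$ has a zero, so $|\tau|<\lambda$ on some interval. Now \eqref{eq:identity} forces $d_n=0$ for $n\ne0,1$, and \eqref{eq:endpoints} gives $d_0=0$. In both cases $h=d_1h_0$, and $|d_1|=1$ by the boundary condition.
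\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

We scale the target so that $r_\ast=1$, and write $\Lambda=R_\ast$. Part (i) rests on an inequality for closed curves.

\begin{lemma}\label{lem:loop}
Let $\gamma=\gamma(\theta)$ be a $\W^{1,2}$-loop of winding number $1$ about the origin, and suppose that $\rho=|\gamma|$ satisfies $1\le\rho\le3/2$. Then for $1\le k<3/2$,
\begin{equation}\label{eq:loop}
\av{|\gamma'|^2}\ge k^2+2k\av{\rho-k}-\frac{k}{3/2-k}\,\av{(\rho-k)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=\rho e^{i\phi}$, so that $\av{\phi'}=1$. Let $\mu=\av\rho$ and $V=\av{(\rho-\mu)^2}$. We have $\rho^2\phi'^2\ge2\mu^2\phi'-\mu^4/\rho^2$ and
\[
\frac{\mu^4}{\rho^2}=\mu^2-2\mu(\rho-\mu)+\frac{\mu(2\rho+\mu)}{\rho^2}(\rho-\mu)^2 .
\]
As $\rho\ge1$, the coefficient of $(\rho-\mu)^2$ is at most $\mu(2+\mu)$. Together with Wirtinger's inequality $\av{\rho'^2}\ge V$, this gives
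\[
\av{|\gamma'|^2}=\av{\rho'^2}+\av{\rho^2\phi'^2}\ge\mu^2+V-\mu(2+\mu)V .
\]
The right hand side of \eqref{eq:loop} equals $\mu^2+V-\frac{3}{3-2k}\big(V+(\mu-k)^2\big)$. So it suffices to prove that
\begin{equation}\label{eq:algebra}
\big[(3-2k)\mu(2+\mu)-3\big]V\le3(\mu-k)^2 .
\end{equation}
Put $\mu=1+u$ and $k=1+y$, where $0\le u,y\le1/2$. The bracket equals
\[
(1-2y)(3+4u+u^2)-3\le4u+u^2-6y\le\tfrac92u-6y .
\]
If the last quantity is negative, we are done. Otherwise we use $V\le\av{(\rho-1)^2}\le u/2$ to bound the left hand side of \eqref{eq:algebra} by
\[
\tfrac94u^2-3uy=3(u-y)^2-3\big(y-\tfrac u2\big)^2\le3(\mu-k)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(i)}]
Let $\Lambda\le3/2$ and $h\in\Hcl$. The function $v=|h|-H$ vanishes at $t=a$ and $t=b$. Since $|h_t|^2\ge(H'+v_t)^2$, integration by parts and \eqref{eq:ode} give
\begin{equation}\label{eq:normal}
\int_a^b\lambda\av{|h_t|^2}\,dt\ge\int_a^b\lambda\big(H'^2+\av{v_t^2}-2\chi H\av v\big)\,dt .
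\end{equation}
Let $Y=3/2-H$, which is positive on $[a,b)$. For almost every $t<t_0$ the loop $h(t,\cdot)$ has length at least $2\pi$, whence $\av{|h_\theta|^2}\ge1=H^2$. For $t>t_0$ we apply Lemma~\ref{lem:loop} with $k=H(t)$. In both cases
\begin{equation}\label{eq:tangential}
\av{|h_\theta|^2}\ge H^2+2\chi H\av v-\chi\frac HY\av{v^2}.
\end{equation}
Since $H'(b)>0$, we have $Y\ge c(b-t)$ near $b$ for some $c>0$. Also $\av{v^2}\le(b-t)\int_t^b\av{v_t^2}$. Hence
\begin{equation}\label{eq:bdry}
\av{v^2}/Y\to0\qquad\text{as }t\to b .
\end{equation}
When we add \eqref{eq:normal} and the integral of \eqref{eq:tangential} against $\lambda$, the terms linear in $v$ cancel:
\[
E[h]-E[h_0]\ge\int_a^b\lambda\Big(\av{v_t^2}-\chi\frac HY\av{v^2}\Big)dt .
\]
Now $(\lambda Y')'=-\chi\lambda H$, and Picone's identity reads
\[
\lambda v_t^2-\chi\lambda\frac HYv^2=\lambda Y^2\big[(v/Y)_t\big]^2+\Big(\frac{\lambda Y'v^2}{Y}\Big)_t .
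\]
The last term integrates to zero, by \eqref{eq:bdry} and because $v=0$ at $t=a$. Thus
\[
E[h]-E[h_0]\ge\int_a^b\lambda Y^2\big\langle[(v/Y)_t]^2\big\rangle\,dt\ge0 .
\]

If $E[h]=E[h_0]$, then $v/Y$ is independent of $t$, and so $v=0$. Hence $h=h_0w$ with $|w|=1$. By Lemma~\ref{lem:class}(ii), $\av{\im(\bar ww_\theta)}=0$ for almost every $t$. It follows that
\[
0=E[h]-E[h_0]=\int_a^b\lambda H^2\av{|w_t|^2+|w_\theta|^2}\,dt ,
\]
so $w$ is constant.
\end{proof}

Parts (ii) and (iii) come from a single construction. The weight is large on a thin ring close to the outer boundary and small elsewhere. In the limit only the image of that ring matters, and it behaves like an elastic loop attracted to the outer circle of the target.

\begin{lemma}\label{lem:ring}
Let $F$ be a smooth, positive and nondecreasing function on $[1,\Lambda]$. Suppose that $\Pi(x)=F(x)+(\Lambda-x)^2$ attains its minimum over $[1,\Lambda]$ at a point $k\in(1,\Lambda)$ where
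\[
\Delta:=\frac{\Pi''(k)}2+\frac{F(k)}{k^2}-\frac{F'(k)^2}{F(k)}<0 .
\]
Let $\psi\in\mathscr C^\infty(\mathbb R)$ be positive on $(1,2)$ and zero elsewhere, with $\int\psi=1$. Then \eqref{eq:main} fails for the weight
\[
\lambda_\delta(|h|,t)=\delta+\frac1\delta\,\psi\Big(\frac{b-t}\delta\Big)\frac{F(|h|)}{|h|^2}
\]
if $\delta>0$ is small enough.
\end{lemma}

\begin{proof}
Write $E_\delta=\ee_{\lambda_\delta}/2\pi$, and let $m>0$ be the minimum of $F(x)/x^2$. Take any $K(t)e^{i\theta}\in\Rad$ and put $x=K(b-2\delta)$. Since $F$ and $K$ are nondecreasing, $\int_a^b\lambda_\delta K^2\,dt\ge F(x)$. By the Cauchy--Schwarz inequality,
\[
\int_{b-2\delta}^b\lambda_\delta K'^2\,dt\ge\frac{(\Lambda-x)^2}{X_\delta},\qquad\text{where}\quad X_\delta=\int_0^2\frac{d\sigma}{1+m\delta^{-2}\psi(\sigma)} .
\]
We have $X_\delta\ge1$, and $X_\delta\to1$ by dominated convergence. Therefore
\begin{equation}\label{eq:lower}
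\inf_\Rad E_\delta\ge\Pi(k)/X_\delta\to\Pi(k)\qquad\text{as }\delta\to0 .
\end{equation}

Next, let $\rho(\theta)=k+\eps\cos\theta$, with $\eps>0$ so small that $1<\rho<\Lambda$. Define a diffeomorphism $\phi$ of the circle by
\[
\phi(0)=0,\qquad \phi'=\frac{1}{F(\rho)\,\av{1/F(\rho)}} .
\]
Let $\varrho(t,\theta)$ be piecewise affine in $t$, with the values $1$, $\rho-\delta^2$, $\rho$, $\Lambda$ at the nodes $t=a$, $b-2\delta$, $b-\delta$, $b$. For small $\delta$ it is strictly increasing in $t$, so the Lipschitz map $h_\delta=\varrho(t,\theta)e^{i\phi(\theta)}$ belongs to $\Hom$.

On the first interval $\lambda_\delta=\delta$ and the derivatives of $h_\delta$ stay bounded, so its contribution to $E_\delta[h_\delta]$ is $O(\delta)$. On the second, $\varrho_t=\delta$, and the contribution tends to $\av{F(\rho)(\rho'^2/\rho^2+\phi'^2)}$. On the third, $\lambda_\delta=\delta$ and $\varrho_t=(\Lambda-\rho)/\delta$, so the contribution is $\av{(\Lambda-\rho)^2}+O(\delta^2)$. Finally,
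\[
\av{F(\rho)\phi'^2}=\frac1{\av{1/F(\rho)}}=\av{F(\rho)}-\frac{\eps^2}2\,\frac{F'(k)^2}{F(k)}+O(\eps^3).
\]
Altogether,
\begin{align*}
\lim_{\delta\to0}E_\delta[h_\delta]&=\av{\Pi(\rho)}+\frac{\eps^2}2\Big(\frac{F(k)}{k^2}-\frac{F'(k)^2}{F(k)}\Big)+O(\eps^3)\\
&=\Pi(k)+\frac{\eps^2}2\Delta+O(\eps^3).
\end{align*}
We fix $\eps$ so that this is less than $\Pi(k)$, and compare with \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of parts \textup{(ii)} and \textup{(iii)}]
If $\Lambda>3/2$, choose $M$ with $1/2<M<\Lambda-1$ and take $F(x)=Mx^2$. Then $\lambda_\delta$ depends only on $|z|$. The minimum of $\Pi$ is at $k=\Lambda/(1+M)\in(1,\Lambda)$, and
\[
\Delta=(M+1)+M-4M=1-2M<0 .
\]
This proves (ii).

It remains to prove (iii) for $\Lambda\le3/2$. Put $d=(\Lambda-1)/2\le1/4$ and take $F(x)=5d^2-(\Lambda-x)^2$. This function is positive and increasing on $[1,\Lambda]$, and $\Pi$ is constant. At $k=1+d$ we have $F(k)=4d^2$ and $F'(k)=2d$. Hence $\Delta=4d^2/(1+d)^2-1<0$.
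\end{proof}

\section{Proof of Theorem \ref{thm:weights}}

\begin{proof}
In each case we produce a function $G$ as in Proposition~\ref{pr:criterion}.

\medskip\noindent\textbf{Case 1.} Assume (a), and put $p=\sqrt\lambda$ and $t_1=\log s_1$. We first note that if $\lambda G'=k$ is constant, then $(pG)'=p'G+k/p$ wherever $p$ is locally Lipschitz. Differentiating again, we get
\begin{equation}\label{eq:pG}
(pG)''=Gp''
\end{equation}
in the sense of measures on any open interval where $p$ is convex or concave.

Let $t_2$ be a point at which $pH$ attains its minimum over $[a,t_1]$, and set
\[
G(t)=H(t_2)+\lambda(t_2)H'(t_2)\int_{t_2}^t\frac{du}{\lambda(u)},\qquad g=pG .
\]
The function $G$ is nondecreasing, and it is tangent to $H$ at $t_2$.

\medskip\noindent\textbf{Claim.} $G>0$ on $[a,b]$, and $g$ is nonincreasing on $[a,t_2]$ and nondecreasing on $[t_2,b]$.

\medskip
Indeed, $J=\{t\in[a,t_1]\colon G(t)>0\}$ is an interval containing $[t_2,t_1]$, and $g$ is convex on $J$ by \eqref{eq:pG}. For $t\in J$ close to $t_2$,
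\[
g(t)=p(t)H(t)+o(|t-t_2|)\ge g(t_2)+o(|t-t_2|).
\]
By convexity, $g\ge g(t_2)>0$ throughout $J$. Hence $G$ cannot vanish at the left endpoint of $J$, and $J=[a,t_1]$. This proves the Claim on $[a,t_1]$. On $[t_1,b]$ both $p$ and $G$ are positive and nondecreasing, so the Claim holds there too.

Now put $K=H/G$ and $W=g^2K'=\lambda(H'G-HG')$. Then $W(t_2)=0$ and, by \eqref{eq:ode},
\[
W'=\chi\lambda HG=\chi g^2K\ge0 .
\]
Thus $W$ and $K'$ are nonpositive to the left of $t_2$ and nonnegative to the right. Fix $t\in[a,b]$, and let $I$ be the interval between $t_2$ and $t$. The Claim gives $g\le g(t)$ on $I$, so
\[
W(t)^2=2\int_I|W|W'\le2\int_Ig^4K|K'|\le g(t)^4\big(K(t)^2-K(t_2)^2\big).
\]
Hence $|K'(t)|<K(t)$, which implies \eqref{eq:criterion}.

\medskip\noindent\textbf{Case 2.} Assume (b), and take
\[
G(t)=1+\Phi(a)\int_a^t\frac{du}{\lambda(u)} .
\]
Then $P=\lambda G'/G\ge0$. The function $\tau=\Phi-P$ satisfies
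\[
\tau(a)=0,\qquad \tau'=\chi\lambda-\frac{\Phi+P}{\lambda}\,\tau .
\]
This is a linear equation with a nonnegative source, so $\tau\ge0$. As $\Phi+P\ge\tau$, we get $\tau'\le\lambda-\tau^2/\lambda$. Comparison with the equation $\Phi_0'=\lambda-\Phi_0^2/\lambda$ yields $0\le\tau\le\Phi_0\le\lambda$, which is \eqref{eq:criterion}.

Finally, fix $t$ and let $M=\max_{[a,t]}\lambda$. On $[a,t]$ we have $\Phi_0'\le M-\Phi_0^2/M$, so
\[
\Phi_0(t)\le M\tanh(t-a)=M\,\frac{s^2-r^2}{s^2+r^2},\qquad s=e^t .
\]
Thus \eqref{eq:almost} implies $\Phi_0\le\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:break}}

We may assume that $R=1$. Then $b=0$, and $\lambda$ is defined for $t\le0$. For $n=0,1,2$ put
\[
C_n(\lambda)=\inf\int_{-\infty}^0\lambda\,(y'^2+n^2y^2)\,dt ,
\]
the infimum being over $y\in\mathscr C^1(-\infty,0]$ with bounded support and $y(0)=1$.

For $n\ge1$ the value does not change if we admit all locally absolutely continuous $y$ with $y(0)=1$ and finite integral. To see this, multiply by cutoff functions with bounded derivative and approximate on a compact interval. In this larger class the infimum is attained, by the usual Hilbert space argument. We also set
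\[
N(\ell)=\min\Big\{\int_{-\ell}^0\lambda\,(y'^2+y^2)\,dt\colon y\in\W^{1,2}(-\ell,0),\ y(0)=1\Big\}.
\]
Then $N(\ell)$ is nondecreasing and $N(\ell)\le C_1$. As $\ell\to\infty$, a subsequence of the minimizers converges weakly on compact intervals to a function $y$ on $(-\infty,0]$. It has $y(0)=1$, and its integral is at most $\lim N(\ell)$. Hence $N(\ell)\to C_1$.

\begin{lemma}\label{lem:unstable}
If $C_0+C_2<2C_1$, then there is $L>1$ such that \eqref{eq:main} fails whenever $R/r\ge L$ and $R_\ast/r_\ast\ge L$.
\end{lemma}

\begin{proof}
Choose $\ell$, and $\mathscr C^1$-functions $\alpha,\beta$ vanishing on $(-\infty,-\ell]$, such that $\alpha(0)=\beta(0)=1$ and
\begin{equation}\label{eq:test}
\int_{-\ell}^0\lambda\,(\alpha'^2+\beta'^2+4\beta^2)\,dt<2N(\ell).
\end{equation}
Suppose that $t_0\ge-\ell$. If $t_0=a$, then $R/r\le e^\ell$. If $t_0>a$, then $\Phi(t_0)=0$ and $\Phi'\le\lambda$, so
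\[
\log\frac{R_\ast}{r_\ast}=\int_{t_0}^0\frac\Phi\lambda\,dt\le\int_{-\ell}^0\lambda\,dt\int_{-\ell}^0\frac{dt}\lambda .
\]
Thus there is $L$ such that $t_0<-\ell$ whenever both ratios are at least $L$. For such annuli $H'>0$ on $[-\ell,0]$, and
\begin{equation}\label{eq:PhiN}
\Phi(0)R_\ast^2\ge\big[\lambda H'H\big]_{-\ell}^0=\int_{-\ell}^0\lambda\,(H'^2+H^2)\,dt\ge N(\ell)R_\ast^2 .
\end{equation}

Put $\xi=\beta-\alpha$ and $\eta=\beta+\alpha$, and define
\[
h_\eps=(H+\eps\xi\cos\theta)\exp\Big(i\theta+i\eps\frac\eta H\sin\theta\Big).
\]
Then $h_\eps=h_0$ for $t\le-\ell$, and $|h_\eps|=R_\ast$ for $t=0$. On the closed annulus $-\ell\le t\le0$, the map $h_\eps$ is $\mathscr C^1$-close to the diffeomorphism $h_0$ and has the same boundary circles as images. So for small $\eps$ it is a diffeomorphism with the same image as $h_0$. We modify $H$ on $[a,-\ell]$ as in Section~\ref{sec:radial} and conclude that $h_\eps$ is a strong $\W^{1,2}$-limit of maps in $\Hom$.

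Expanding in $\eps$, we find
\[
E[h_\eps]-E[h_0]=\frac{\eps^2}2\int_{-\ell}^0\lambda\Big(\xi'^2+H^2\big[(\eta/H)'\big]^2+2\xi^2+4\xi\eta+\eta^2\Big)dt+O(\eps^3).
\]
By \eqref{eq:ode}, $\lambda H^2[(\eta/H)']^2=\lambda(\eta'^2+\eta^2)-(\Phi\eta^2)'$ on $[-\ell,0]$. Since $\eta(0)=2$, we arrive at
\[
E[h_\eps]-E[h_0]=\eps^2\Big(\int_{-\ell}^0\lambda\,(\alpha'^2+\beta'^2+4\beta^2)\,dt-2\Phi(0)\Big)+O(\eps^3).
\]
This is negative for small $\eps\ne0$, by \eqref{eq:test} and \eqref{eq:PhiN}. In view of \eqref{eq:radinf}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
We verify that $C_0+C_2<2C_1$.

\medskip\noindent\textbf{Case 1.} Assume (a). Functions vanishing for $t\le-\ell$ show that $C_0\le\big(\int_{-\ell}^0dt/\lambda\big)^{-1}$ for every $\ell$. Hence $C_0=0$.

Let $y$ be the minimizer for $C_1$. It is a nontrivial solution of $(\lambda y')'=\lambda y$, so $y'^2+y^2>0$ everywhere. Since $\lambda$ is nonincreasing, $\lambda(t/2)\le\lambda(t)$ for $t\le0$. This inequality is strict on some interval, for otherwise $\lambda(t)=\lambda(2^{-j}t)\to\lambda(0)$ and $\lambda$ would be constant. Testing $C_2$ with the function $y(2t)$, we get
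\[
C_2\le2\int_{-\infty}^0\lambda(t/2)\,\big(y'(t)^2+y(t)^2\big)\,dt<2C_1 .
\]

\medskip\noindent\textbf{Case 2.} Assume (b). A positive concave function on $(-\infty,0]$ is nonincreasing. So $\lambda$ is nonincreasing and nonconstant, and Case 1 applies if $\int_{-\infty}^0dt/\lambda=\infty$. Otherwise put
\[
G(t)=k\int_{-\infty}^t\frac{du}{\lambda(u)},\qquad\omega=\lambda G^2,
\]
with $k>0$ chosen so that $G(0)=1$. By \eqref{eq:pG}, the function $\sqrt\omega$ is positive, concave and not affine. Hence $\omega$ is nonincreasing and nonconstant. Moreover,
\[
\int_{-\infty}^0\frac{dt}\omega=\frac1k\int_{-\infty}^0\frac{G'}{G^2}\,dt=\infty .
\]
Thus Case 1 gives $C_0(\omega)+C_2(\omega)<2C_1(\omega)$. For a test function $y=Gu$ we have
\[
\lambda\,(y'^2+n^2y^2)=\omega\,(u'^2+n^2u^2)+(kGu^2)' .
\]
Therefore $C_n(\lambda)=C_n(\omega)+k$ for $n=0,1,2$, and the required inequality holds for $\lambda$ as well.
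\end{proof}

\end{document}
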